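# Asymptotic Plateau Problem in $\mathbb H^2\times\mathbb R$: Short Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to a curve at infinity of $\mathbb H^2\times\mathbb R$ a rational function, computed by a finite state sum, and prove that the curve bounds a properly embedded minimal surface whenever this function is nonzero. For curves with separated necks, we determine exactly which patterns of necks force a minimal filling.

## 1. Introduction

A curve $\Gamma$ in the cylinder $S^1_\infty\times\mathbb R$ is *fillable* if it is the asymptotic boundary of a properly embedded minimal surface in $\mathbb H^2\times\mathbb R$. Graphs over the circle are fillable [NR], and curves with a thin tail are not [ST]. Coskunuzer [Co1] proved that, apart from borderline cases, $\Gamma$ bounds an *area minimizing* surface exactly when it is *tall*, meaning that its vertical chords are longer than $\pi$. He posed the classification of fillable curves as an open problem; see also [KM].

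The difficulty lies with the *short* curves, where minimizing area fails. The known fillable ones include unions of tall curves, and butterfly curves with suitable proportions [Co1, KM]. Butterflies with other proportions are not fillable [Co2]. To our knowledge, no general existence theorem for short curves was available.

We prove one for *admissible* curves. These have no thin tails and satisfy the further conditions of Definition 3.1. To such a curve we attach a rational function $\langle\Gamma\rangle$ of one variable, its *bracket*. It depends only on the combinatorics of $\Gamma$ and on which chords are shorter than $\pi$.

**Theorem 1.1.** *Let $\Gamma$ be an admissible curve with $\langle\Gamma\rangle\ne0$. Then $\Gamma$ bounds a properly embedded minimal surface of finite genus. If $\Gamma$ is a Jordan curve and the lowest term of $\langle\Gamma\rangle$ has degree $2g-1$, the genus is at most $g$.*

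A *neck* of $\Gamma$ is a component of the union of its chords of length at most $\pi$. When the necks are separated (Definition 3.4), one chord from each neck, together with $\Gamma$, forms the *neck diagram* of $\Gamma$ on the sphere at infinity. A chord is *isolated* if it extends to a Jordan curve on the sphere that meets the diagram nowhere else.

**Theorem 1.2.** *Let $\mathcal D$ be a diagram of disjoint Jordan curves and disjoint chords on the sphere. Consider the admissible curves with separated necks whose neck diagram is $\mathcal D$.*

1. *If no chord of $\mathcal D$ is isolated, all these curves are fillable.*
2. *If some chord is isolated, some of these curves are fillable and others are not.*

Two chords of a Jordan curve are *interlaced* if their endpoints alternate along the curve. A chord of a Jordan curve is isolated exactly when no other chord is interlaced with it.

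**Corollary 1.3.** *An admissible Jordan curve with separated necks is fillable if each of its necks is interlaced with another neck.*

Thus a butterfly, which has one neck, may fail to be fillable. If we add a second neck interlaced with the first, the curve is fillable, however thin the two necks are.

We find the surfaces by counting, with signs, minimal surfaces of every topological type in large convex cylinders. The count rests on the degree theory of White [Wh2] and Hoffman–White [HW]. Resolving a boundary crossing in order to apply that theory is an idea from the construction of genus $g$ helicoids [HW, HTW]. Ferrer, Martín, Mazzeo and Rodríguez [FMMR] used degree theory for annuli bounded by two graphs, and Fine [Fi] proposed a relation between minimal surfaces in $\mathbb H^4$ and knot polynomials.

Section 2 collects known results and two maximum principles. Section 3 defines the bracket and decides when it vanishes for separated necks. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 discusses what remains open, and the appendix contains three technical lemmas.

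## 2. Preliminaries

We use the product compactification. A *curve* is a finite nonempty union of disjoint Jordan curves in $S^1_\infty\times\mathbb R$. Write $L_\theta=\{\theta\}\times\mathbb R$. A *chord* of $\Gamma$ is a bounded component of some $L_\theta-\Gamma$.

In the half plane model, the metric is $x^{-2}(dx^2+dy^2)+dt^2$ with $x>0$, and we put $\zeta=y+ix$. For $p\in\mathbb H^2$, let $d(p,M)$ be the distance from $p$ to the projection of $M$. A compact minimal surface is *nondegenerate* if it has no nonzero Jacobi field vanishing on its boundary. We write $\operatorname{ind}M$ for its Morse index.

**Lemma 2.1** [Tall Rectangles] ([ST], [Co1, §3.1]). *Let $R=J\times[-h,h]$ with $h>\pi/2$, and let $\gamma$ be the geodesic joining the ends of the arc $J$. Then $\partial R$ bounds a minimal disk, invariant under translation along $\gamma$ and continuous in $h$. It converges to $\gamma\times\mathbb R$ as $h\to\infty$, and its distance from this plane tends to infinity as $h\searrow\pi/2$. The region $\Delta_R$ that it cuts off is a neighborhood of $\operatorname{int}R$. A compact minimal surface whose boundary misses $\overline{\Delta_R}$ misses $\Delta_R$.*

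**Lemma 2.2** [Degree] ([HW, Theorem 2.4 and §3], applied to $D\times[-T,T]$). *Let $D\subset\mathbb H^2$ be a smooth compact convex domain. Let $\Lambda\subset\partial D\times\mathbb R$ be a smooth embedded closed curve with $k$ components, none in a vertical plane. Suppose that the embedded minimal surfaces with boundary $\Lambda$ and a given Euler characteristic $\chi$ are nondegenerate. Then they are finite in number, and the sum of $(-1)^{\operatorname{ind}}$ over them is $1$ if $\chi=k$ and $0$ otherwise.*

**Lemma 2.3** [Convergence] ([Wh3, Theorem 1.1]). *A sequence of properly embedded minimal surfaces in a 3-manifold, with locally bounded area and genus, subconverges to a smooth properly embedded minimal surface. The convergence is smooth, possibly with multiplicity, off a discrete set.*

On a minimal surface, let $\nu$ be the vertical component of the normal, and put
$$q=|\nabla t|^2=1-\nu^2,\qquad \mathcal L=\Delta+q .$$
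The height $t$ is harmonic. A harmonic function $\omega$ on $\mathbb H^2$ satisfies $|\Delta\omega|\le q\,\|\operatorname{Hess}\omega\|$ on the surface.

**Lemma 2.4** [Height Estimate]. *Let $M$ be a properly immersed minimal surface, possibly with boundary, and let $\omega$ be a positive harmonic function on $\mathbb H^2$. If $\sinh(t-c)\le\omega$ on $\partial M$ and outside a compact set, then this holds on all of $M$.*

*Proof.* The function $\omega$ is an integral of Poisson kernels, and the kernel $x$ has Hessian of norm $x$. Hence $\Delta\omega\le q\omega$. Since $\Delta\sinh(t-c)=q\sinh(t-c)$, the quotient $u=\sinh(t-c)/\omega$ satisfies $\operatorname{div}(\omega^2\nabla u)\ge0$ wherever it is positive. ∎

For $x_0\ge0$ and $y_0\in\mathbb R$, put
$$\varphi=\frac{x}{x^2+x_0^2+(y-y_0)^2},\qquad \mu=2x_0\varphi .$$
If $x_0>0$, then $\mu=1/\cosh\rho$, where $\rho$ is the distance from $(x_0,y_0)$. On $\mathbb H^2$, the function $f=1/\varphi$ has Hessian equal to $f$ times the metric, and $|\nabla f|^2=(1-\mu^2)f^2$. So on a minimal surface,
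$$\Delta f=(2-q)f,\qquad |\nabla\varphi|^2\ge(1-\mu^2)(1-q)\varphi^2,\qquad \mathcal L\varphi\ge-2\mu^2\varphi .$$
Consequently, if $h>0$, then at an interior local maximum of $\varphi/h$ we have
$$|\nabla h|^2\ge(1-\mu^2)(1-q)h^2,\qquad \mathcal Lh\ge-2\mu^2h. \tag{2.1}$$

The next lemma is a quantitative form of the catenoid sweeps in [ST, Co2].

**Lemma 2.5** [Holes Spread]. *For $\ell<\pi$ there is a constant $C_\ell$ with the following property. Let $M$ be a properly immersed minimal surface, possibly with boundary, in a horizontal slab of height $\ell$. Let $U\subset\mathbb H^2$ be connected, with $d(p,\partial M)>2C_\ell$ for all $p\in U$. If $d(p,M)\ge C_\ell$ for one $p\in U$, then $d(p,M)>C_\ell$ for all $p\in U$.*

*Proof.* We may assume $\cos t\ge2\epsilon>0$ on $M$. Put $h=\cos t-\epsilon\in[\epsilon,1]$, so that $\mathcal Lh=-\epsilon q$. Center $\mu$ at $p$.

At an interior local maximum of $\mu/h$ with $\mu\le1/2$, (2.1) gives $q\ge3h^2/7$ and $\epsilon q\le2\mu^2h$. Hence $\mu\ge\epsilon/3$ at every interior local maximum. If $\mu<\epsilon/3$ on $M$, it follows that $\sup_M\mu\le\epsilon^{-1}\sup_{\partial M}\mu$.

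So, for suitable $C_\ell$, the inequality $d(p,M)\ge C_\ell$ implies $d(p,M)\ge d(p,\partial M)-C_\ell$. The points of $U$ with $d(p,M)\ge C_\ell$ therefore satisfy the strict inequality, and form an open and closed set. ∎

## 3. Short Curves in $S^1_\infty\times\mathbb R$

### 3.1. Admissible Curves

Let $\Theta\subset S^1_\infty$ be finite and nonempty. Suppose that over each component of $S^1_\infty-\Theta$ the curve $\Gamma$ consists of finitely many graphs of continuous functions, which extend continuously to the endpoints. We call these graphs *strands*, and the region between consecutive strands a *gap*.

For $\xi\in\Theta$, each component of $\Gamma\cap L_\xi$ is a point or a segment, and joins two strands. We group these components into *clusters* by cutting $L_\xi$ at the chords longer than $\pi$.

**Definition 3.1** [Admissible Curves]. Such a curve is *admissible* if the following hold.

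- **(A1)** Each gap is *narrow* (of height $<\pi$ throughout) or *wide* (of height $>\pi$ throughout). If the height of a narrow gap tends to $\pi$ at an endpoint, its strands are $C^2$ up to that endpoint and the height has nonzero derivative there.
- **(A2)** A component of $\Gamma\cap L_\xi$ joining two strands on the same side of $L_\xi$ has length $>\pi$. We call it a *turn*.
- **(A3)** For each cluster, at most one wide gap has both its strands ending in that cluster. Gaps on both sides of $L_\xi$ are counted.

Condition (A1) is a transversality condition. Condition (A2) excludes thin tails, and turns of length exactly $\pi$. For a piecewise smooth curve in general position, (A3) can fail only at a vertical segment that has chords of length at most $\pi$ at both its ends.

### 3.2. The Bracket

Let $TL_n$ be the Temperley–Lieb algebra over $\mathbb Q((z))$, in which a closed loop has the value $z^{-1}$; see [KL]. The generator $e_i$ caps off strands $i$ and $i+1$ on both sides. Put $p_i=1-ze_i$.

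The Jones–Wenzl projector $f_n$ is the unique element whose identity coefficient is $1$ and which is annihilated by every $e_i$. It is idempotent, its coefficients are rational in $z$, and $f_2=p_1$.

**Definition 3.2** [Bracket]. Over each component of $S^1_\infty-\Theta$, insert $f_n$ into every maximal family of $n$ consecutive strands separated by narrow gaps. Expand the result as a combination of curves, and replace each curve with $k$ components by $z^{-k}$. The resulting rational function is $\langle\Gamma\rangle$.

The next lemma resembles Rozansky's description of $f_n$ as an infinite twist [Ro].

**Lemma 3.3.** *A product of the $p_i$ that splits into $N$ consecutive blocks, each containing every $p_i$, converges $z$-adically to $f_n$ as $N\to\infty$.*

*Proof.* Let $A$ be the $\mathbb Q[[z]]$-algebra generated by the elements $E_i=ze_i$, and let $I$ be the ideal they generate. Then $A=\mathbb Q[[z]]\oplus I$, and $A$ lies in the $\mathbb Q[[z]]$-span of the diagrams.

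We have $E_i^2=E_i$ and $E_iE_{i\pm1}E_i=z^2E_i$. So modulo $z$ the $p_i$ are idempotents satisfying the braid relations. A product $W$ of $\binom n2$ blocks therefore represents the longest element of the $0$-Hecke monoid, and $Wp_i\equiv W$ for all $i$. Thus $WE_i\in zA\cap I=zI$, and so $WI\subset zI$.

Finally, $p_if_n=f_n$, and $1-f_n\in z^{-s}I$ for some $s$. Hence a long product $W'$ satisfies $W'-f_n=W'(1-f_n)\to0$. ∎

### 3.3. Separated Necks

**Definition 3.4** [Separated Necks]. An admissible curve has *separated necks* if no component of any $\Gamma\cap L_\theta$ is adjacent to two chords of length at most $\pi$. Its neck diagram is considered up to homeomorphism of the sphere.

In this case only $f_2$ occurs in the bracket. By (A3), each neck is a chain of narrow gaps between the same two arcs of $\Gamma$. Since $f_2$ is idempotent,
$$\langle\Gamma\rangle=\sum_{A}(-z)^{|A|}z^{-k(A)} . \tag{3.1}$$
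Here $A$ runs over the sets of chords of the diagram, and $k(A)$ is the number of components after band surgery along the chords in $A$.

For example, a tall Jordan curve has bracket $z^{-1}$ and a butterfly has bracket $0$. Two interlaced necks give $-z^{-1}+z$. Four necks whose interlacing graph is a path give $-z+z^3$. In the last case the disks cancel, and our construction uses surfaces of genus one.

**Lemma 3.5.** *If $\Gamma$ has separated necks, then $\langle\Gamma\rangle=0$ if and only if some chord of its neck diagram is isolated.*

*Proof.* Shrink the chords to points, obtaining a 4-valent plane graph and possibly some circles. The sum (3.1) is multiplicative over components, so we may assume that we have a connected graph.

Color its faces like a checkerboard. Let $G$ be the graph with one vertex for each black face and one edge for each chord, and let $V$ be its vertex set. Resolutions correspond to sets $B$ of edges, namely those along which black faces are joined. The resolution $B$ has $2c(B)+|B|-|V|$ loops, where $c(B)$ is the number of components of $(V,B)$.

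Let $B_0$ correspond to $\Gamma$, and put $\lambda=z^{-2}$. Up to a signed power of $z$, (3.1) equals
$$Z_G(\lambda)=\sum_B\lambda^{c(B)}\prod_{e\in B}v_e,\qquad v_e=\begin{cases}-1,&e\notin B_0,\\-\lambda,&e\in B_0.\end{cases}$$
Up to a power of $\lambda$, this Potts partition function is the product of those of the blocks of $G$.

A loop contributes $\lambda(1+v_e)$ and a bridge contributes $\lambda(\lambda+v_e)$. These vanish exactly for a loop outside $B_0$ and for a bridge in $B_0$. Those two cases are precisely the isolated chords.

Now let $G$ be a block with at least two edges, and differentiate at $\lambda=1$. The derivative of each weight $v_e$ is multiplied by $\prod_{e'\ne e}(1+v_{e'})=0$. Therefore
$$Z_G'(1)=\sum_B(-1)^{|B|}c(B)=\pm\beta(G),$$
where $\beta$ is Crapo's invariant. By [Cr], $\beta(G)>0$ for every nonseparable graph with at least two edges. So $Z_G\neq0$. ∎

## 4. Asymptotic Plateau Problem for Short Curves

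### 4.1. Counting Surfaces with Boundary Crossings

Let $D\subset\mathbb H^2$ be a smooth compact convex domain whose boundary has positive curvature outside finitely many geodesic segments, the *faces*.

A *frame* is a compact set $\Lambda\subset\partial D\times\mathbb R$ that is a smooth embedded 1-manifold except at finitely many *crossings*. Near a crossing, it is the union of a horizontal and a vertical segment over the interior of a face. We require that no closed curve in $\Lambda$ lie in a vertical plane. The *edges* of $\Lambda$ are the components that remain when the crossings are removed.

A *state* $\sigma$ chooses a pair of opposite quadrants at each crossing. Rounding the corners of these quadrants turns $\Lambda$ into a curve with $k(\sigma)$ components. Let $|\sigma-\tau|$ be the number of crossings where the states $\sigma$ and $\tau$ differ.

A *spanning surface* of state $\tau$ is a compact minimal surface with boundary $\Lambda$, smooth and embedded away from the crossings. Near each crossing it consists of two smooth sectors tangent to the quadrants chosen by $\tau$. In all topological statements, the two corners are regarded as distinct points.

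Place a crossing at $(x,y,t)=(1,0,0)$, with $D\subset\{y\ge0\}$. For $\alpha\neq0$, the helicoid $2y=(x^2+y^2-1)\tan\alpha t$ is minimal [NR]. Near the crossing it is a graph
$$y=w(x,t)=\alpha(x-1)t\,\big(1+O(|x-1|+|t|)\big). \tag{4.1}$$
Its translates in the $y$ direction are minimal too.

A *smoothing* of state $\sigma$ is a sequence of smooth curves $\Lambda^i\subset\partial D\times\mathbb R$ with two properties. It converges smoothly to $\Lambda$ away from the crossings. In a fixed disk about each crossing, $\Lambda^i=\{w=\epsilon_i\}$, where $\epsilon_i\to0$ has the sign that rounds the quadrants chosen by $\sigma$.

**Lemma 4.1** [Resolving Crossings]. *Let $\Lambda$ be a frame and let $m\in\mathbb Z$.*

(a) *After an arbitrarily small perturbation of $\Lambda$, supported in one prescribed arc of each edge, the spanning surfaces with $\chi\ge-m$ are nondegenerate and finite in number.*

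(b) *For such a frame, let $|\alpha|$ be large and let $\Lambda^i$ be a smoothing of state $\sigma$. For large $i$, the embedded minimal surfaces bounded by $\Lambda^i$ with $\chi\ge-m$ are nondegenerate. They correspond bijectively to the spanning surfaces $M$, of any state $\tau$, with $\chi(M)-|\sigma-\tau|\ge-m$. The surface $M^i$ corresponding to $M$ converges to $M$, has the same index, and has $\chi(M^i)=\chi(M)-|\sigma-\tau|$.*

The proof is in Section 7.1.

**Theorem 4.2** [Counting Formula]. *Let $\Lambda$ be as in Lemma 4.1(a), with $n$ crossings. Let $P_\tau=\sum(-1)^{\operatorname{ind}M}z^{-\chi(M)}$, summed over the spanning surfaces of state $\tau$ with $\chi\ge-m$. Then*
$$P_\tau\equiv(1-z^2)^{-n}\sum_\sigma(-z)^{|\sigma-\tau|}z^{-k(\sigma)}\pmod{z^{m+1}} .$$

*Proof.* Lemmas 2.2 and 4.1(b) give $z^{-k(\sigma)}\equiv\sum_\tau z^{|\sigma-\tau|}P_\tau$ for every $\sigma$. The matrix of this system is the $n$th tensor power of $\begin{pmatrix}1&z\\z&1\end{pmatrix}$. The inverse of the latter is $(1-z^2)^{-1}\begin{pmatrix}1&-z\\-z&1\end{pmatrix}$. ∎

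### 4.2. Proof of Theorem 1.1

*Outline of the proof.* We move $\Gamma$ to the boundary of a large cylinder and pinch its narrow gaps to crossings. The counting formula gives spanning surfaces of fixed Euler characteristic that keep the two strands apart at every crossing. The danger is that these surfaces fold between the strands of a narrow gap and escape to infinity. We show that such a fold would force the other state at some crossing.

Let $m$ be the degree of the lowest term of $\langle\Gamma\rangle$.

**Step 1: The surfaces $\Sigma_j$.**

For each $j$, choose finitely many chords in the narrow gaps, at distinct angles outside $\Theta$. We require that each narrow gap contain one over each of its subarcs of length $1/j$.

Fix an origin $O$ and a large $R_j$. In the direction of each chosen chord, take the geodesic tangent to the circle $\partial B(O,R_j)$. Cut the ball $B(O,R_j+j)$ along these geodesics and smooth the corners. This gives a convex domain $D_j$ with one face for each chord.

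Let $\omega_j$ be the harmonic measure of the union of the ideal arcs cut off by the geodesics. It is at least $1/2$ on the faces. By taking $R_j$ large, we make the faces visually small and so far apart that
$$\omega_j(p)\le e^{-d(p,\partial D_j)}+1/j\qquad\text{for }p\in D_j. \tag{4.2}$$

Transport $\Gamma$ radially to $\partial D_j\times\mathbb R$, and approximate it within $1/j$ by a smooth curve that is horizontal over the faces. We arrange that the projection of this curve to $\partial D_j$ has one critical point for each turn, and no others.

In each face, replace the two strands joined by the chord by the following fixed model, scaled vertically to fit the gap. Let $s$ be arclength from the midpoint of the face, and normalize the two strands to be $t=\pm1$. The upper strand arrives along $t=1$, descends the vertical axis to the origin, and leaves along the horizontal axis. It then dips to $t=-1/2$ at $s=1$ and returns to $t=1$. The lower strand is its image under $(s,t)\mapsto(-s,-t)$. Both are weakly monotone in $s$, and they meet only at the origin. We arrange the following property.

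> (M) For $|s|\le1$ both strands lie in $\{st\le0\}$. On the lines $s=\pm1$, the closed region between them lies in $\{st<0\}$.

The result is a frame $\Lambda_j$, which we perturb outside the faces as in Lemma 4.1(a). Let $\tau$ be the state that chooses the quadrants $\{st\ge0\}$ at every crossing. Its resolution is isotopic to $\Gamma$.

The sum in Theorem 4.2 is the evaluation of $\Gamma$ with one $p_i$ inserted at each chosen chord. By Lemma 3.3, it converges $z$-adically to $\langle\Gamma\rangle$. So for large $j$ the coefficient of $z^m$ in $P_\tau$ is nonzero. Hence $\Lambda_j$ has a spanning surface $\Sigma_j$ of state $\tau$ with $\chi(\Sigma_j)=-m$. All these surfaces lie in a fixed slab $|t|\le T$.

**Step 2: The limit $S$.**

Choose a smoothing of $\Lambda_j$ of state $\tau$ whose projection to $\partial D_j$ has critical points only at the turns. By Lemma 4.1(b), $\Sigma_j$ is a limit of smooth surfaces to which the area bound of Lemma 7.3 applies, with constants independent of $j$.

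By Lemma 2.3, a subsequence of the $\Sigma_j$ converges to a properly embedded minimal surface $S$, possibly empty. Its genus is at most the bound on the genera of the $\Sigma_j$. For a Jordan curve, this bound is $(m+1)/2$.

It remains to prove $\partial_\infty S=\Gamma$. Passing to further subsequences does not change $S$.

**Step 3: Near each point at infinity, $\Sigma_j$ splits into bands.**

Fix $\xi\in S^1_\infty$, add it to $\Theta$ if necessary, and choose coordinates with $\xi=0$. Let $\Pi_r=\{|\zeta|=r\}\times\mathbb R$. We use only small radii for which $\Pi_r$ misses the crossings and is transverse to all $\Sigma_j$ and $\Lambda_j$.

Let $\Sigma_j(r',r)$ be the part of $\Sigma_j$ between $\Pi_{r'}$ and $\Pi_r$. For large $j$, it contains one arc of each strand ending on $L_\xi$. A component is a *band* if it is a disk containing exactly two of these arcs.

Cut $\Sigma_j$ along finitely many planes $\Pi_r$. Define the *defect* of a resulting component $F$ to be half the number of arcs of $\partial F$ in the planes, minus $\chi(F)$. The defects add up to $m$.

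Between two planes, each boundary circle contains an even number of such arcs, and no disk has its boundary in a single plane. So the defect is a nonnegative integer there. For a component meeting $\Lambda_j$, it is zero only for a band. In the two end pieces, a component of negative defect is a disk meeting $\Lambda_j$, and the number of these is bounded. Thus the total defect between the planes is bounded, independently of $j$ and of the planes.

Start with a small radius $r$. If some $r'<r$ gives $\Sigma_j(r',r)$ positive defect for infinitely many $j$, pass to those $j$ and replace $r$ by $r'$. This process stops. We obtain $r$, a subsequence, and radii $r_j\to0$ such that *every component of $\Sigma_j(r_j,r)$ meeting $\Lambda_j$ is a band*. The $r_j$ may decrease as slowly as we like.

The bands pair the strands ending on $L_\xi$, and we may assume that this pairing is independent of $j$. It is noncrossing, because the bands meet $\Pi_r$ in disjoint arcs.

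It also respects clusters. Indeed, a chord in $L_\xi$ longer than $\pi$ passes through a tall rectangle $R$ disjoint from $\Gamma$ and from the closures of the narrow gaps. For large $j$, $\Sigma_j$ misses $\Delta_R$ by Lemma 2.1. For small $r$, the region $\Delta_R$ contains a horizontal half disk $\{|\zeta|\le r\}\times\{t_0\}$, which separates the clusters above the chord from those below.

Let $F_j$ be one of the bands, or the union of the components that miss $\Lambda_j$. Let $Z$ be a subsequential limit of $F_j$ in $\{|\zeta|<r\}\times\mathbb R$. Let $J\subset(-r,r)$ be a closed interval, and let $c$ exceed the heights over $J$ of the strands of $\Gamma$ belonging to $F_j$. For large $j$, Lemma 2.4 gives
$$\sinh(t-c)\le K(\omega_J+\omega_j+\omega_j') \tag{4.3}$$
on the part of $F_j$ over the half disk with diameter $J$. Here $K=2\sinh(T+|c|)$, and $\omega_J$ and $\omega_j'$ are the harmonic measures of the complement of $J$ and of $[-r_j,r_j]$. The symmetric lower bound also holds. Letting $j\to\infty$, we obtain:

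> (H) Over each $\eta\in(-r,r)$, the set $\partial_\infty Z$ lies between the lowest and highest points at $\eta$ of the closed strands belonging to $F_j$. It is empty if there are no such points.

**Step 4: No band joins the two strands of a narrow gap.**

Suppose that bands $Q_j$ join the strands $t=a(y)$ and $t=b(y)$ of a narrow gap over $(0,r)$, with $a<b$. Let $Z$ be their limit.

**Step 4A:** *The projection of $Z$ misses a horodisk based at some $y_0\in(0,r)$.*

If $b(0)-a(0)=\pi$, this follows from (A1), (H) and Lemma 7.4. Otherwise, (H) shows that the part of $Z$ with $|\zeta|\le r_1$ lies in a slab of height $\ell<\pi$, for small $r_1$. Let $U$ be the set of points with $|\zeta|<r_1$ at distance more than $2C_\ell$ from $\Pi_{r_1}$. Since $Z$ has no asymptotic boundary over $(-r,0)$, the set $U$ contains points arbitrarily far from $Z$. By Lemma 2.5, the projection of $Z$ misses $U$, which contains a horodisk based at $r_1/2$.

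**Step 4B:** *Near a crossing, $Q_j$ collapses onto the face.*

Choose crossings of $\Lambda_j$ in this gap whose angles tend to $y_0$. Since $b(y_0)-a(y_0)<\pi$, the estimates (4.2) and (4.3) give $\ell<\pi$, a half disk $H$ centered at $y_0$, and a constant $C_1$ with the following property. For large $j$, the part $M_j$ of $Q_j$ over
$$\{p\in H: d(p,\partial D_j)\ge C_1\}$$
lies in a slab of height $\ell$.

Put $C_2=C_1+2C_\ell+1$. Consider the ray from $O$ to the midpoint of the face of our crossing. Take the segment of this ray that starts at a fixed large radius and ends at distance $C_2$ from the face. For large $j$, its initial point lies deep in the horodisk of Step 4A, and so is at distance at least $C_\ell$ from $M_j$. Lemma 2.5 therefore applies to this segment. It also applies to any extension of the segment by a path that stays more than $2C_\ell$ from $\partial M_j$.

Now move the crossing to $(1,0,0)$ by an isometry, with the face in $P=\{y=0\}$ and $s=\log x$. The domains $D_j$ converge to the half plane $\{y\ge0\}$. Let $Y$ be a subsequential local Hausdorff limit of the $Q_j$. The points of the half plane at distance more than $C_2$ from $P$ form a connected set, so Lemma 2.5 shows that $Y$ lies within distance $C_2$ of $P$.

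In fact $Y\subset P$. Let $\rho$ be the distance from the point $(x,y)=(1,0)$. Both $y/x=\sinh d(\cdot,P)$ and $\cosh\rho$ solve $\Delta f=(2-q)f$, so their quotient obeys the maximum principle. On the part of $Q_j$ with $\rho\le L$, for large $j$, this quotient is at most $\sinh(C_2+1)/\cosh L$, since it vanishes along $\Lambda_j$. Let $j\to\infty$ and then $L\to\infty$.

Finally, $Y$ lies between the two model strands. Suppose instead that it meets the open region of $P$ above them, or the one below. As $Y$ has bounded height, some closed disk in that region touches $Y$ at exactly one point $p$, on its boundary. Near $p$ there is a radial function $\phi$ on $P$ with $\Delta_P\phi>0$ that vanishes on this circle and is negative outside it. For large $K$, the Hessian of $\phi+Ky^2$ has positive trace on every 2-plane near $p$. But for large $j$ this function has an interior local maximum on $Q_j$ near $p$, which contradicts minimality.

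**Step 4C:** *The crossing has the wrong state.*

Take $\alpha<0$ so close to zero that the helicoid (4.1) is a graph $y=w$ over $\{|s|\le1,\ |t|\le2T\}$. Then $w$ has the sign of $-st$.

Consider the part of $Q_j$ with $|s|\le1$ and $y\le1$. For large $j$, it has no points with $y=1$. Along the model strands, $y=0\le w$ by (M). On the rest of its boundary $s=\pm1$, and there $y\to0$ while $w$ has a positive lower bound, by (M) and Step 4B.

Comparison with the translates of the helicoid gives $y\le w$ on this part of $Q_j$. Since $y\ge0$, it lies over $\{st\le0\}$. But $Q_j$ contains both corners at the crossing, and their sectors are tangent to the quadrants $\{st\ge0\}$. This contradiction proves Step 4.

**Step 5: $\partial_\infty S\subset\Gamma$.**

Consider the pairing of Step 3 within one cluster. A pair of strands on the same side of $L_\xi$ encloses an innermost pair, which consists of consecutive strands. By Step 4, the gap between these is wide.

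By (A3), there is at most one such gap. So all pairs on a single side are nested around it, and their number is half the difference between the numbers of strands on the two sides. The remaining strands are paired in order across $L_\xi$. These conditions determine the pairing.

By (A2), the pairing defined by $\Gamma$ itself satisfies the same conditions. So the two pairings agree. Now (H) shows that the limit of each band meets $L_\xi$ only in the component of $\Gamma\cap L_\xi$ joining its two strands. The other components contribute nothing over $\xi$. Since $\xi$ was arbitrary, $\partial_\infty S\subset\Gamma$.

**Step 6: $\Gamma\subset\partial_\infty S$.**

Apply Steps 3–5 at an angle $\eta\notin\Theta$. Each band joins a strand on the left to its continuation on the right. So its mod 2 intersection number with the vertical line over $(x,\eta)$ is $1$, for small $x$ and large $j$. By (H), the intersections occur near the height of that strand, and no other component meets the line. Hence, if $(\eta,t)\notin\Gamma$, the upward ray from $(x,\eta,t)$ meets $\Sigma_j$ with the parity of the number of strands above $(\eta,t)$.

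Suppose that a point of $\Gamma$ has a connected neighborhood missing $S$. The parity just described changes across $\Gamma$, so this neighborhood contains two points whose upward rays have different parities. Join the two points inside the neighborhood, and join the two rays above height $T$. For large $j$, we get a loop in $\operatorname{int}D_j\times\mathbb R$ with odd intersection number with $\Sigma_j$. This is impossible, since $\partial\Sigma_j\subset\partial D_j\times\mathbb R$.

Thus $\partial_\infty S=\Gamma$. ∎

## 5. Classification of Neck Diagrams

*Proof of Theorem 1.2.* Part (1) follows from Lemma 3.5 and Theorem 1.1. We prove (2).

**Step 1: Realizing the diagram.**

Draw $\mathcal D$ in a rectangle of the cylinder using horizontal and vertical edges. Make each chord a vertical segment between two horizontal edges, with no two vertical edges or chords on the same line. Stretch vertically until all gaps and vertical edges are very long.

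Near each chord, push rectangular notches from the two horizontal edges toward each other until they are at distance $1$. The resulting curve is admissible, has separated necks, and has neck diagram $\mathcal D$.

**Step 2: A curve that is not fillable.**

An isolated chord splits $\mathcal D$ into two parts. Draw these side by side, joined by the two horizontal edges that carry the chord. After a homeomorphism of $S^1_\infty$ and a vertical translation, the curve consists of the two segments $t=\pm1/2$ over $[\delta,1/\delta]$, and is empty over $[-1/\delta,-\delta]$. Its heights are bounded independently of $\delta$.

Suppose that $S$ fills this curve. Apply Lemma 2.4 on $\{2\delta\le|\zeta|\le1/(2\delta)\}$, with $c=3/4$ and with $\omega$ a fixed multiple of the harmonic measure of $\{|y|\le2\delta\}\cup\{|y|\ge1/(2\delta)\}$. Do the same for $-t$. For small $\delta$, we find that $|t|\le1$ on the part of $S$ with $\delta^{1/2}\le|\zeta|\le\delta^{-1/2}$.

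For small $\delta$, the set $U=\{1/2<|\zeta|<2\}$ is far from the boundary of this part. It contains points near $y=-1$ that are arbitrarily far from $S$. By Lemma 2.5, $S$ misses $U\times\mathbb R$. This contradicts $(1,\pm1/2)\in\partial_\infty S$.

**Step 3: A curve that is fillable.**

By [Co1, Theorem 5.1], there is a fillable butterfly whose neck has height $1$. The filling constructed there separates the inside of the butterfly from the outside. Let $W$ be the region on the inside.

In Step 1, make the gaps taller than this butterfly. At each chord, place an isometric copy of the butterfly in the gap, over a very small arc, and choose the notches so that the neck is exactly the neck of the copy. Call the resulting curve $\Gamma$. The corresponding regions $W_i$ are disjoint, by the convex hull property. The complement of $\Gamma$ is covered by the interiors of the butterflies and of tall rectangles disjoint from $\Gamma$.

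Color the complement of $\Gamma$ like a checkerboard, and give each $W_i$ the color of its gap. Extend the coloring radially inward, and override it on the $W_i$. In a large cylinder, minimize perimeter among sets with this boundary coloring that contain the black $W_i$ and avoid the white ones.

The obstacles have minimal boundaries, so the minimizer is bounded by a smooth embedded minimal surface. As the cylinders grow, the boundaries of these surfaces accumulate only on $\Gamma$. By Lemma 2.1, the surfaces eventually avoid $\Delta_R$ for each closed tall rectangle $R$ disjoint from $\Gamma$.

The usual area and curvature bounds for minimizers give a smooth, properly embedded limit. Every point outside $\Gamma$ has a neighborhood that misses this limit and has the prescribed color. Every point of $\Gamma$ is adjacent to both colors. Hence the limit has asymptotic boundary $\Gamma$. ∎

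## 6. Final Remarks

### 6.1. Curves with Zero Bracket

Our results do not classify all fillable curves. Theorem 1.2(2) shows that, when a neck is isolated, the answer depends on the proportions of the curve and cannot be read from its diagram. We also do not treat curves that violate (A3). This condition is used to identify the pairing in Step 5 of Section 4.2.

### 6.2. Stacked Necks

Theorem 1.1 allows any number of narrow gaps on top of each other. The bracket is still a finite computation, but we have no analogue of Lemma 3.5. It vanishes if some Jordan curve cuts across a projector $f_n$, avoids the other projectors, and meets fewer than $n$ other strands. Is this the only way it can vanish?

### 6.3. Topology

Theorem 1.1 bounds the genus from above. It would be interesting to know when this bound is attained, and whether the higher coefficients of $\langle\Gamma\rangle$ also detect complete surfaces.

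## 7. Appendix

### 7.1. Minimal Surfaces near a Crossing

Let $\Lambda^i$ be a smoothing of $\Lambda$, or a sequence of frames converging smoothly to $\Lambda$ and equal to it near the crossings. In the second case put $\epsilon_i=0$. Let $M_i$ be embedded minimal surfaces, respectively spanning surfaces, bounded by $\Lambda^i$, with $\chi(M_i)\ge-m$.

**Lemma 7.1** [Compactness]. *A subsequence of the $M_i$ converges to a spanning surface $M$ with $\chi(M)\ge-m$. Away from the crossings, the convergence is smooth with multiplicity one. Each sector of $M$ extends by reflection to a smooth minimal graph $y=u(x,t)$ around its crossing.*

*Proof.* Since $\Delta\cosh\rho\ge1$, the areas are bounded in terms of the boundary lengths. The $\Lambda^i$ have bounded total curvature, so the Gauss–Bonnet formula bounds $\int_{M_i}|A|^2$. By the curvature estimates of [Wh1], a subsequence converges smoothly, up to the boundary and possibly with multiplicity, outside a finite set $X$ containing the crossings. Call the limit $M$.

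No sheet of $M$ touches $\partial D\times\mathbb R$ at an interior point of the sheet. Otherwise, by the maximum principle and unique continuation, it would continue to a bounded region of a vertical plane with frontier in $\Lambda\cup X$. Then $\Lambda$ would contain a closed curve in that plane.

So there is exactly one sheet along $\Lambda-X$. Every component of $M$ has boundary, so all components have multiplicity one. By Lemma 2.3 and Allard's theorem, the convergence is smooth in the interior.

Let $p\in X\cap\Lambda$. Since $M$ has finite area and total curvature, its blowups at $p$ are flat cones. Hence a punctured neighborhood of $p$ in $M$ is a finite union of punctured disks and half disks. A punctured disk would extend across $p$, possibly with a branch point, and touch $\partial D\times\mathbb R$. We have excluded this.

Parametrize each half disk conformally. The puncture corresponds to a single boundary point, since a nonconstant conformal harmonic map cannot be constant on an arc. Choose coordinates with $D\subset\{y\ge0\}$ and $y(p)=0$. On the half disk, $y$ is positive in the interior and solves $\operatorname{div}(x^{-2}\nabla y)=0$.

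Suppose that the two boundary arcs of a half disk form a smooth arc through $p$. Then the parametrization is smooth up to the boundary [HH]. By the Hopf lemma, it is an immersion transverse to $\{y=0\}$. If $p$ is not a crossing, $M$ thus has density $1/2$ at $p$, and the convergence is smooth there by [Al].

If $p$ is a crossing, there are two half disks. If each joined two opposite rays, they would be transverse to $\{y=0\}$ along different lines, and so would cross each other. Hence each joins two adjacent rays.

Parametrize such a half disk by a quadrant, and reflect across the two rays. Both are axes of half turn symmetries of $\mathbb H^2\times\mathbb R$. We obtain a conformal harmonic map of a disk, which is odd along the axes, so its order of vanishing at the center is odd. The function $y$ has exactly four nodal sectors, so it vanishes to order exactly two. The order of the map is therefore at most two, and hence is one. So the sector extends to a smooth graph tangent to the face.

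Near a crossing, $M_i$ has at most two components, and so has Euler characteristic at most $2$ there. This gives $\chi(M)\ge\chi(M_i)$. ∎

Fix a crossing. Replacing $(w,\epsilon_i)$ by $(-w,-\epsilon_i)$ if necessary, assume that $M$ lies over the two quadrants where $w\ge0$. Its sectors are graphs $u_\pm=G_\pm w$, with $G_\pm$ smooth. For large $|\alpha|$, we have $G_\pm<1/2$ on a small disk $B$ about $(x,t)=(1,0)$. Put
$$\Omega_i=B\cap\{w\ge\epsilon_i\},\qquad \varrho=\big((x-1)^2+t^2+|\epsilon_i|\big)^{1/2}.$$

**Lemma 7.2** [Local Structure]. *For large $i$, the surface $M_i$ is near the crossing a graph $y=u_i$ over $\Omega_i$, and $|D^ku_i|\le C_k\varrho^{2-k}$ for all $k\ge0$.*

*Proof.* Consider the part of $M_i$ over $B$ with $y$ small. Over $\partial B$, smooth convergence gives $y\le w-\epsilon_i$. Along $\Lambda^i$ both sides vanish. Comparison with the translates of the helicoid gives $0\le y\le w-\epsilon_i$ throughout. So this part lies over $\Omega_i$, with exactly one point over each point of $\partial\Omega_i$.

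If two of its points had the same projection, the largest $y$-translate of the surface that meets it would touch it at an interior point. The maximum principle excludes this. Thus the surface is a graph $y=u_i$.

The barrier bounds $|Du_i|$ on $\partial\Omega_i$. Vertical translations and dilations are isometries, so $\partial_tu_i$ and $x\partial_xu_i-u_i$ solve the linearized equation. That equation has no zeroth order term. Hence $|Du_i|$ is bounded on $\Omega_i$. Since $u_i\le C\varrho^2$ and $\Omega_i$ has bounded geometry at scale $\varrho$, Schauder estimates finish the proof. ∎

If $\epsilon_i>0$, then $\Omega_i$ is the pair of quadrants with rounded corners. If $\epsilon_i<0$, the quadrants are joined by a band. This gives the formula for $\chi$ in Lemma 4.1(b).

*Proof of Lemma 4.1.* Extend $\varrho$ to be comparable to $1$ away from the crossings. Let $\mathcal X$ be the space of $C^{2,1/2}$ functions vanishing on the boundary, with the norm that is scale invariant at scale $\varrho$ and allows size $\varrho^{3/2}$. Let $\mathcal Y$ be the corresponding $C^{0,1/2}$ space, allowing size $\varrho^{-1/2}$. We write nearby surfaces as graphs along a transverse field equal to $\partial_y$ near the crossings.

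(a) On a spanning surface, the Jacobi operator $\mathcal X\to\mathcal Y$ is Fredholm of index zero, because $3/2$ lies between the indicial roots $\pm2$ of a quadrant. By Lemmas 7.1 and 7.2, the spanning surfaces with $\chi\ge-m$ form a compact set in the topology of $\mathcal X$. The same lemmas show that the spanning surfaces of nearby frames lie near this set.

By the Hopf lemma, each spanning surface is transverse to $\partial D\times\mathbb R$ along the prescribed arcs. So displacing these arcs produces arbitrary normal boundary variations there. By unique continuation, a nonzero Jacobi field with zero boundary values cannot have zero normal derivative on all the arcs. Hence finitely many displacements span the cokernels over the whole compact set.

Sard's theorem, applied to this finite dimensional family, gives arbitrarily small perturbations for which all the surfaces are nondegenerate. They are then isolated, and so finite in number.

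(b) Choose $|\alpha|$ so large that Lemma 7.2 applies to each of the finitely many spanning surfaces. By Lemma 7.1, it suffices to show that near each such $M$ there is exactly one solution $M^i$, and that it is nondegenerate with the index of $M$.

*Approximate solution.* Over $\Omega_i$, take the graph of $G^i(w-\epsilon_i)$. Here $G^i$ equals $G_\pm$ on the two ends of $\Omega_i$, and interpolates between them at scale $|\epsilon_i|^{1/2}$ in a region $\varrho\le C|\epsilon_i|^{1/2}$. Away from the crossings, extend this graph by a surface with boundary $\Lambda^i$ that converges smoothly to $M$.

The mean curvature is bounded, with its scaled derivatives, in the interpolation region, and tends to zero elsewhere. So it tends to zero in $\mathcal Y$. The nonlinear part of the mean curvature operator satisfies uniform quadratic estimates from $\mathcal X$ to $\mathcal Y$.

*Uniform inverse.* The linearizations have index zero, and we claim that their inverses are uniformly bounded. Otherwise, Schauder estimates give $v_i$ with $\sup\varrho^{-3/2}|v_i|=1$ whose images tend to zero in $\mathcal Y$. Rescale by $\varrho$ at a point where the supremum is attained. We obtain a nonzero limit with zero boundary values, of one of three kinds:

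- a Jacobi field on $M$, bounded by $C\varrho^{3/2}$;
- a harmonic function on a quadrant, bounded by $Cr^{3/2}$;
- a harmonic function on $\{st\ge1\}$ or $\{st\ge-1\}$, bounded by $C(1+r)^{3/2}$.

The first is excluded by nondegeneracy. The other two are excluded by the Phragmén–Lindelöf principle, since a quadrant has critical exponent $2$.

*Existence and uniqueness.* The contraction principle now gives a solution $M^i$ whose graph function tends to zero in $\mathcal X$. It is unique in a ball of fixed radius in $\mathcal X$. It is embedded, and lies in $D\times\mathbb R$ by convexity.

Any sequence of solutions converging to $M$ differs from the approximate solutions by $O(\varrho^2)$ in scaled norms, by Lemma 7.2. The difference also tends to zero away from the crossings. It therefore tends to zero in $\mathcal X$, and the sequence eventually coincides with $M^i$.

*Index.* By Lemma 7.2, the $M^i$ have uniformly bounded curvature. Functions vanishing near the corners are dense in $H^1_0(M)$, and can be transplanted to $M^i$.

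Conversely, take a bounded sequence in $H^1_0(M^i)$, and extend it by zero from $\Omega_i$ to $B$. It subconverges weakly in $H^1$ and strongly in $L^2$. The limit lies in $H^1_0(M)$, because points have zero capacity.

By the min-max characterization, each Dirichlet eigenvalue of the Jacobi operator of $M^i$ converges to the corresponding eigenvalue of $M$. None of the latter is zero, so $M^i$ is nondegenerate and has the index of $M$. ∎

### 7.2. Local Area Bounds

**Lemma 7.3.** *Let $M\subset D\times[-T,T]$ be a smooth compact minimal surface with $\partial M\subset\partial D\times\mathbb R$ and no component in a vertical plane. Suppose that $|\chi(M)|\le n$, and that the projection $\partial M\to\partial D$ has at most $n$ critical points and is at most $n$-to-one. If $B(o,2)\subset D$, then the area of $M$ over $B(o,1)$ is at most $C(n,T)$.*

*Proof.* For $p\in\overline{\mathbb H^2}$, let $n(p)$ be the number of interior points of $M$ at which $M$ is tangent to a vertical plane through $p$. For $p\in\operatorname{int}D$, let $N(p)$ be the number of points of $M$ over $p$.

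We use the Poincaré–Hopf formula in the following form. If a 1-form is nonzero along $\partial M$ and its tangential part has at most $k$ zeros, then the sum of its indices differs from $\chi(M)$ by at most $k/2$.

For an ideal point $p$, put $p=\infty$ and apply the formula to $dy$. For almost every $p$, this form is nonzero along $\partial M$, and its tangential part has at most $3n$ zeros. Its interior zeros are tangencies of minimal surfaces, so they have negative index. Hence $n(p)\le C$.

For $p\in\operatorname{int}D$, apply the formula to the differential of the angle around $p$. For almost every $p$, this form has index $+1$ at the $N(p)$ points over $p$, and index $-1$ at each of the $n(p)$ tangencies. Indeed, a degenerate tangency occurs only where $\nu=\nabla\nu=0$. Such points are isolated, since $\nu$ is a nontrivial Jacobi field. Hence $N(p)\le n(p)+C$.

Along the one dimensional set $\{\nu=0\}$, the tangent plane of $M$ projects to a moving geodesic. Measure its endpoints by visual angle from $o$. Their total variation is $\int_{S^1_\infty}n(p)\,dp\le C$.

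The geodesics meeting $\overline{B(o,2)}$ form a compact family. So the area swept out in $B(o,2)$ by the moving geodesic, counted with multiplicity, is at most a constant times this variation. That area is $\int_{B(o,2)}n(p)\,dp$. Therefore
$$\int_{M\cap(B(o,2)\times\mathbb R)}|\nu|=\int_{B(o,2)}N(p)\,dp\le C .$$

Finally, let $\phi$ be a cutoff function supported in $B(o,2)$ and equal to $1$ on $B(o,1)$. The first variation formula for $\phi\,t\,\partial_t$ gives
$$\int_M\phi\,(1-\nu^2)\le T\int_M|\nu|\,|\nabla^{\mathbb H^2}\phi| .$$
Since $\nu^2\le|\nu|$, the area bound follows. ∎

### 7.3. Narrow Gaps of Limiting Height $\pi$

**Lemma 7.4.** *Let $a,b\in C^2[0,r)$ satisfy $b-a=\pi-2\gamma y+O(y^2)$ with $\gamma>0$. Let $Z$ be a properly embedded minimal surface of bounded height in $\{|\zeta|<r\}\times\mathbb R$. Suppose that its asymptotic boundary over $(-r,r)$ lies in $\{y\ge0,\ a(y)\le t\le b(y)\}$. Then the projection of $Z$ misses a horodisk based at some $y_0\in(0,r)$.*

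*Proof.* Translate vertically so that $(a+b)/2=\kappa y+O(y^2)$. Then $|t|\le\pi/2+o(1)$ on $Z$ as $\zeta\to0$.

**Step 1:** *On $Z$ we have $y>0$ and $x=o(y)$ as $\zeta\to0$.*

By comparison with vertical planes, $Z$ misses the open half disk over $(-r,0)$. Fix $h_0>h_1>\pi/2$. For $h\ge h_0$, consider the minimal disk of Lemma 2.1 with heights $[-h,h]$, over the arc complementary to $[-2\lambda,-\lambda]$.

The parts of these disks with $|t|\le h_1$ stay within a bounded distance of the plane over $[-2\lambda,-\lambda]$. So they lie in $\{|\zeta|\le C\lambda\}$, where $Z$ has $|t|<h_1$ if $\lambda$ is small. They miss $Z$ when $h$ is large, and they are disjoint from $Z$ at infinity. By the maximum principle, they miss $Z$ for all $h\ge h_0$.

Since $h_0$ can be taken arbitrarily close to $\pi/2$, the distance from $Z$ to the plane over $[-2\lambda,-\lambda]$ tends to infinity as $\lambda\to0$. Taking $\lambda=|\zeta|$ proves Step 1.

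**Step 2:** *The function $\psi=t-\kappa y$ satisfies $|\psi|\le\pi/2-\gamma y+o(y)$ on $Z$.*

Take $0<r_1\ll\delta\ll1$, and put $X=x/r_1$ and $Y=y/r_1$. On the half disk $X^2+Y^2\le1$, consider
$$u=\pi/2+(\kappa-\gamma)y+\delta(3X+Y^2-2X^2).$$
The equation for vertical minimal graphs is invariant under dilation. In the variables $X,Y$ it reads
$$(1+X^2|Du|^2)\Delta_0u-X^2u_iu_ju_{ij}-Xu_X|Du|^2=0,$$
where $\Delta_0$ is the flat Laplacian. For our $u$, the left side is $-2\delta+O(\delta^3)$. So $u$ is a supersolution.

Also $3X+Y^2-2X^2\ge X^2+Y^2$ on the half disk. So the graph of $u$ lies above $Z$ on the semicircle and at infinity, and hence over the whole half disk. This gives $\psi\le\pi/2-\gamma y+O(x+y^2)$. The lower bound is symmetric, and Step 1 completes the estimate.

**Step 3:** *A maximum principle.*

Put $\epsilon=\gamma/3$ and $h=\cos\psi-\epsilon y$, and restrict to $\{|\zeta|\le r_1\}$ for a smaller $r_1$. By Step 2, $\epsilon y\le h\le1$ and $\cos\psi\le2h$. The function $y$ is harmonic on $\mathbb H^2$, with gradient and Hessian of norm $x$. Therefore $|\nabla h|\le\sqrt q+Cx$, and
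$$\mathcal Lh=\cos\psi\,(q-|\nabla\psi|^2)+(\kappa\sin\psi-\epsilon)\Delta y-\epsilon yq\ \le\ -\epsilon yq+Cx\,(q+h\sqrt q).$$

Let $F=\varphi/h$, with $\varphi$ as in Section 2. Consider an interior local maximum of $F$ at which $\mu\le1/2$. Since $x=o(h)$, the first inequality of (2.1) gives $h^2\le Cq$. Since $x=o(y)$, we then have $\mathcal Lh\le-\epsilon yq/2$. The second inequality of (2.1) now gives $\mu^2\ge cyh$.

As $\mu=2x_0hF$, we conclude that
$$x_0F\ge c\sqrt y\quad\text{at every interior local maximum of }F, \tag{7.1}$$
with $c>0$ independent of $x_0$ and $y_0$. When $\mu>1/2$, this inequality is immediate.

**Step 4:** *The horodisk.*

Put $W=x/h$, so that $F=W/(x^2+x_0^2+(y-y_0)^2)$. Since $W\le x/(\epsilon y)$, Step 1 shows that $W$ is bounded and tends to zero at the asymptotic boundary of $Z$.

First take $x_0=0$ and $y_0<0$. By (7.1), $F$ has no interior maximum. Letting $y_0\nearrow0$, we obtain $W\le K|\zeta|^2\le2Ky^2$ for some constant $K>0$.

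Now fix a small $y_0>0$, and decrease $x_0$ from $y_0$ to $0$. On $\{|\zeta|=r_1\}$ we always have $F\le4K$. For $x_0=y_0$, we have $F\le4K$ everywhere.

Suppose that $\sup F=5K$ for some $x_0>0$. This value is attained at an interior point, where $5(y-y_0)^2\le2y^2$, and so $y\ge y_0/2$. Then (7.1) gives $5Ky_0\ge c\sqrt{y_0/2}$, which is false for small $y_0$.

By continuity, $F<5K$ for all $x_0\in(0,y_0]$. Letting $x_0\to0$ gives
$$x\le W\le5K\big(x^2+(y-y_0)^2\big)$$
on the part of $Z$ with $|\zeta|\le r_1$. So the projection of $Z$ misses a horodisk based at $y_0$. ∎
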